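\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bf #1}}
\newcommand{\routine}[4]{
\begin{center}
\fbox{\begin{tabular}{rp{11.8cm}}
{\bf #1:}&#2\\
{\bf Input:}&#3\\
{\bf Output:}&#4
\end{tabular}}
\end{center}}

\def\calO{{\mathcal O}}
\def\calL{{\mathcal L}}
\def\inv{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\contract}{\mathbf{Contract}}
\newcommand{\blocks}{\mathbf{Blocks}}
\newcommand{\cube}{\mathbf{Cube}}

\title{Automorphism groups of maps of arbitrary genus\\ in nearly linear time}
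\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map is a graph embedded in a closed surface so that all faces are discs.
Kawarabayashi, Mohar, Nedela and Zeman showed that generators of the automorphism group of a map of size $n$ and genus $g$ can be found in time $f(g)n$, for some computable function $f$.
They conjectured that isomorphism of maps of unrestricted genus cannot be tested in time $\calO(n^{2-\varepsilon})$.
We solve both problems deterministically in time $\calO(n+g\log^2 g)$ on every closed surface, which disproves the conjecture.
The generators are returned as permutations of one regular orbit.
Writing them out on the whole map takes further time $\calO(n\log g)$, and this term cannot be avoided.
The algorithm combines a reduction of the map, whose running time is linear uniformly in the genus, with a nearly linear algorithm for the simultaneous conjugation of transitive tuples of permutations.
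\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{map} is a connected graph embedded in a closed surface in such a way that all faces are open discs.
Its \emph{flags} are the triangles of its barycentric subdivision, and its \emph{automorphisms} are the permutations of the flags that respect the way they are glued together.
The \emph{size} $\|M\|$ of a map $M$ is the number of flags, which is four times the number of edges.

Automorphism groups of maps are the combinatorial form of finite group actions on surfaces.
Kawarabayashi, Mohar, Nedela and Zeman~\cite[Theorem~1.1]{KMNZ} proved that generators of the automorphism group $\Aut(M)$ of a map of genus $g$ can be computed in time $f(g)\|M\|$, where $f$ is an unspecified computable function.
We show that the genus need only contribute an additive term, and that this term is nearly linear.

\begin{theorem}
\label{thm:main}
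Let $M$ be a map on an orientable or non-orientable surface of genus $g$.
A set of $\calO(\log(g+2))$ generators of $\Aut(M)$ can be found deterministically in time
$$\calO\bigl(\|M\|+g\log^2(g+2)\bigr).$$
The generators are given as permutations of one orbit of flags, and each of them can be extended to all flags in time $\calO(\|M\|)$.
Within the displayed time bound one can also decide whether two such maps are isomorphic, and find an isomorphism if they are.
All implied constants are absolute.
\end{theorem}

The group $\Aut(M)$ acts regularly on each orbit of flags, so nothing is lost by restricting it to one of them.
We now compare the theorem with earlier work on three related questions.

\heading{Dependence on the genus.}
If all generators are to be written out on all flags, Theorem~\ref{thm:main} gives the running time
\begin{equation}
\label{eq:explicit}
\calO\bigl(\|M\|\log(g+2)+g\log^2(g+2)\bigr).
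\end{equation}
Since $g\leq\|M\|$, the theorem of~\cite{KMNZ} holds with $f(g)=\calO(\log^2(g+2))$.
For infinitely many $g$ there are arbitrarily large maps for which this form of the output has size $\Omega(\|M\|\log g)$; see Proposition~\ref{prop:lower}.
Thus the first term of~\eqref{eq:explicit} is optimal, and it dominates as soon as $\|M\|\geq g\log g$.

\heading{Map isomorphism problem.}
Linear-time isomorphism testing goes back to Hopcroft and Wong~\cite{HW} for the sphere, and to~\cite{KM,KMNZ} for any other fixed surface.
For maps of size $n$ and unrestricted genus, the best worst-case bound we know of is $\calO(n^2/\log n)$, due to Brodnik, Malni\v{c} and Po\v{z}ar~\cite{BMP1}.
It was conjectured in~\cite[Conjecture~1.2]{KMNZ} that time $\calO(n^{2-\varepsilon})$ is impossible for every $\varepsilon>0$.
Theorem~\ref{thm:main} shows that the conjecture is false.

\begin{corollary}
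For maps of size $n$ and unrestricted genus, isomorphism can be tested and generators of the automorphism group can be computed in time $\calO(n\log^2 n)$.
\end{corollary}

\heading{Simultaneous conjugation problem.}
Here we are given permutations $a_1,\dots,a_d$ and $a_1',\dots,a_d'$ of $n$ points, and we look for one permutation that conjugates every $a_i$ to $a_i'$.
Map isomorphism is a special case in which both tuples generate transitive groups.
Fontet~\cite{Fontet} and Hoffmann~\cite{Hoffmann} solved the problem in time $\calO(dn^2)$.
For transitive tuples, Sridhar~\cite{Sridhar} proposed an $\calO(dn\log(dn))$ algorithm.
It was shown to be incorrect in~\cite{BMP1}, where the bound $\calO(n^2\log d/\log n+dn\log n)$ was proved.
Nearly linear algorithms were known under additional assumptions, for instance when one of the permutations has very few cycles~\cite{BMP1}, or when the group has a small base or a shallow Schreier tree is otherwise available~\cite{Pozar,Seress}.
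We need no assumption beyond transitivity.

\begin{theorem}
\label{thm:conjugation}
For $d$-tuples generating transitive groups on $n\geq2$ points, the simultaneous conjugation problem can be solved deterministically in time $\calO(dn\log n+n\log^2 n)$.
In the same time one can find at most $\log_2 n$ generators of the centralizer of such a tuple in the symmetric group.
Both statements remain true if the points carry labels that have to be preserved.
\end{theorem}

For arbitrary tuples we obtain time $\calO(dn^{3/2}\log n)$ in Corollary~\ref{cor:intransitive}.
This answers the question in~\cite[Section~5]{BMP2}, which asks for a strongly subquadratic algorithm for fixed $d$.

\heading{Our approach and its sources.}
As in~\cite{BMP1}, we repeatedly halve a set of candidate points, using the fixed points of a suitable product of the given permutations.
The obstacle in~\cite{BMP1} is that the product may have linear length.
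Short products are usually obtained from the cubes of Babai and Szemer\'edi~\cite{BS}, through the shallow Schreier trees of Babai, Cooperman, Finkelstein and Seress~\cite{BCFS}.
The depth guaranteed by that construction is logarithmic in the \emph{order} of the group, which may be as large as $n!$.
We grow a cube only while it acts injectively on one point, hence for at most $\log_2 n$ steps.
A closely related use of cubes appears in Beals' work on blocks of imprimitivity~\cite{Beals}.
Our main observation is that a failure of injectivity yields exactly the kind of product that halves the candidate set.
Passing to a block of imprimitivity then allows us to repeat the argument.

From~\cite{HW,KMNZ} we take the plan of shrinking a map while storing the removed parts in labels.
The use of a Hurwitz-type bound for the irreducible maps (see also Babai~\cite{Babai}) and of the orientable double cover follows~\cite{KMNZ}.
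In place of the local reductions of these papers we use a single global one, which halves the map.
It is a symmetry-preserving version of the standard construction of a cut graph from a dual spanning tree~\cite{Eppstein,EH}.
Our proofs do not rely on the results of~\cite{KMNZ}.

\heading{Structure of the paper.}
Section~\ref{sec:preliminaries} fixes the notation and Section~\ref{sec:overview} outlines the algorithm.
The reduction is described in Section~\ref{sec:reduction}.
Section~\ref{sec:systems}, which is independent of it, proves Theorem~\ref{thm:conjugation}.
Irreducible maps are treated in Section~\ref{sec:irreducible}.
Section~\ref{sec:complexity} completes the proof of Theorem~\ref{thm:main} and gives the lower bound.

\section{Preliminaries}
\label{sec:preliminaries}

All algorithms are deterministic and run on a random access machine with words of logarithmic length.
Permutations are stored as arrays, and logarithms are binary.
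We use the fact that strings of total length $N$ over an integer alphabet of size $\calO(N)$ can be sorted in time $\calO(N)$~\cite[Section~3.2]{AHU}.

\heading{Systems of permutations.}
A \emph{system} is a tuple $X=(\Omega,a_1,\dots,a_d,\ell)$, where $\Omega$ is a set of $n$ points, the permutations $a_i\in\Sym(\Omega)$ generate a transitive group, and the \emph{labeling} $\ell$ assigns to each point a positive integer of size $\calO(n)$.
The group $\langle a_1,\dots,a_d\rangle$ acts on the right, so that $x^{ab}=(x^a)^b$.

An \emph{isomorphism} between two systems with the same $n$ and $d$ is a label-preserving bijection $\psi$ such that $\psi(x^{a_i})=(\psi x)^{a_i}$ for all $x$ and $i$.
Here we denote corresponding permutations of the two systems by the same letter.
We write $\Iso(X_1,X_2)$ for the set of isomorphisms and put $\Aut(X):=\Iso(X,X)$.
A set of points is \emph{invariant} if it is a union of orbits of $\Aut(X)$.

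\begin{lemma}
\label{lem:test}
Let $x$ be a point of $X_1$ and $y$ a point of $X_2$.
At most one isomorphism $X_1\to X_2$ takes $x$ to $y$, and in time $\calO(dn)$ we can find it or decide that there is none.
In particular, the order of a subgroup of $\Aut(X)$ equals the size of each of its orbits.
\end{lemma}

\begin{proof}
The rule $\psi(z^{a_i})=(\psi z)^{a_i}$ determines $\psi$ along a breadth-first search from $x$.
We then check this rule and the labels at every point.
If the check succeeds, then $\psi$ is onto by transitivity, and so it is a bijection.
\end{proof}

We refer to this computation as \emph{testing the pair} $(x,y)$.

\heading{Maps.}
For the topological background see~\cite{MT}; loops and parallel edges are allowed.
Let $B$ be the barycentric subdivision of a map and let $F$ be the set of its triangles, the flags.
The corners of a flag are numbered $0,1,2$ according to whether they lie at a vertex, inside an edge, or inside a face of the map.
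\emph{Side $i$} of a flag $x$ is the side opposite to corner $i$, and $x^{r_i}$ is the other flag containing this side.
A \emph{labeled map} is the system $M=(F,r_0,r_1,r_2,\ell)$, and isomorphisms of maps are isomorphisms of these systems.
The involutions $r_0,r_1,r_2$ are called $\lambda,\rho,\tau$ in~\cite{KMNZ}.
An unlabeled map receives a constant labeling.

Conversely, any three fixed-point-free involutions generating a transitive group prescribe a gluing of triangles into a closed connected surface.
This is all we use about the input, so the results hold for hypermaps as well.

The \emph{flag graph} has vertex set $F$ and an edge of color $i$ between $x$ and $x^{r_i}$; it is the dual graph of $B$.
The surface is orientable if and only if this graph is bipartite.
In that case, labeling the flags by their side of the bipartition leaves exactly the orientation-preserving automorphisms, so oriented maps are covered too.

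\heading{Euler characteristic.}
Let $\{i,j,k\}=\{0,1,2\}$.
The flags around corner $j$ of $x$ form the orbit of $x$ under $\langle r_i,r_k\rangle$.
We denote their number by $p_j(x)$; it is twice the length of the cycle of $r_ir_k$ through $x$.
If $n=|F|$, then $B$ has $n$ faces and $3n/2$ edges, so the Euler characteristic of the surface is
\begin{equation}
\label{eq:euler}
\chi=\sum_{x\in F}\kappa(x),\qquad\text{where}\qquad
\kappa(x):=\frac1{p_0(x)}+\frac1{p_1(x)}+\frac1{p_2(x)}-\frac12 .
\end{equation}
We have $\chi=2-2g$ in the orientable case and $\chi=2-g$ otherwise.
Hence $|\chi|\leq2g+2$ and $g\leq n$, and the surface can be identified in time $\calO(n)$.

We need the numerical fact behind Hurwitz's theorem; see~\cite[Section~7.2]{FM}.

\begin{lemma}[Hurwitz]
\label{lem:hurwitz}
Let $\gamma\geq0$ and $m_1,\dots,m_s\geq1$ be integers.
If $2-2\gamma-\sum_{v=1}^s(1-1/m_v)$ is negative, then it is at most $-1/42$.
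\end{lemma}

\section{Overview of the algorithm}
\label{sec:overview}

\heading{Reduction.}
We color the flags by their neighborhoods of a fixed radius.
If many colors occur, then some color class $Z$ is small, and it is invariant.
We grow a disc from each flag of $Z$ until the discs fill the surface.
Their boundaries form a labeled map of size $\calO(|Z|+g)$ with the same automorphism group.
We repeat this as long as it is guaranteed to halve the size, so the total time is linear.

\heading{Irreducible maps.}
The process stops when the map has size $\calO(g)$, when a class has at most two flags, or when few colors occur.
The second case is settled by two tests.
In the third case, a map of negative Euler characteristic again has size $\calO(g)$, while a map on the sphere or the torus has a bounded number of orbits of flags.
The projective plane and the Klein bottle are handled through their double covers.

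\heading{Maps of size $\calO(g)$.}
Here we ignore the surface and treat the map as a system of permutations.
We maintain a non-empty invariant set and a group of known automorphisms.
Each step either halves the set or at least doubles the group.
When the set is a single orbit of the group, all automorphisms have been found.

\heading{Two maps.}
For an isomorphism test, the two maps are reduced side by side.
Whenever strings are replaced by their ranks in sorted order, the strings of both maps are sorted together.
Thus equal integers stand for equal strings in both maps.

\section{From maps to irreducible maps}
\label{sec:reduction}

Throughout this section, $M=(F,r_0,r_1,r_2,\ell)$ is a labeled map with $n$ flags on a surface $S$ of Euler characteristic $\chi$.

\subsection{Classes of flags}

Define colorings of the flags by
$$c_0(x):=\bigl(\ell(x),p_0(x),p_1(x),p_2(x)\bigr),\qquad
c_{t+1}(x):=\bigl(c_t(x),c_t(x^{r_0}),c_t(x^{r_1}),c_t(x^{r_2})\bigr).$$
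The \emph{classes} of $M$ are the non-empty color classes of $c_{47}$.
Replacing the tuples by their ranks after each round, we compute them in time $\calO(n)$.
Isomorphisms preserve colors, so each class is invariant.
We call $M$ \emph{almost uniform} if it has at most $47$ classes.

\begin{lemma}
\label{lem:stable}
If $M$ is almost uniform, then each $r_i$ permutes the classes, all classes have the same size, and $\ell,p_0,p_1,p_2$ are constant on each class.
\end{lemma}

\begin{proof}
Each of the $48$ colorings $c_0,\dots,c_{47}$ refines the preceding one and has between $1$ and $47$ colors.
Hence some $c_t$ and $c_{t+1}$ define the same partition.
This means that each $r_i$ maps every part into a part, and that all later colorings define this partition too.
Being an involution, $r_i$ permutes the parts.
They have equal size by transitivity.
The last claim holds because $c_{47}$ refines $c_0$.
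\end{proof}

\subsection{Contraction}

\routine{Reduction}{$\contract(M,Z)$}
{A labeled map $M$ on $S$ and a set $Z$ of at least three flags.}
{A labeled map $M'$ on $S$ with $\|M'\|\leq12(|Z|-\chi)$.}

\heading{The new map.}
For a flag $x\notin Z$, let $i$ be the least index such that $x^{r_i}$ is closer to $Z$ than $x$ in the flag graph.
Join $x$ to its \emph{parent} $x^{r_i}$ by the edge of color $i$.
These edges form a spanning forest of the flag graph, with one tree rooted at each flag of $Z$.
The vertex sets of the trees are called \emph{cells}.

Delete from $B$, one at a time, the edges dual to the edges of the forest.
Since a forest has no cycle, each of them separates two distinct faces when it is deleted.
We therefore obtain a map on $S$ with one face for each cell.
By Euler's formula, its number of edges exceeds its number of vertices by $|Z|-\chi\geq1$.

Next, delete vertices of degree one, together with their edges, as long as there are any.
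This changes neither the excess of edges over vertices nor the set of triangles in any face.
We obtain a map $K$ on $S$.
Its graph is the largest subgraph of minimum degree at least two, so it does not depend on the order of the deletions.
Since $K$ has more edges than vertices, it has vertices of degree at least three, which we call \emph{branch vertices}.
The map $M'$ arises from $K$ by suppressing all vertices of degree two.

\heading{The new flags.}
A flag of $K$ is specified by an edge of $K$, one of its two sides, and one of its two ends.
We identify it with the triple $(x,i,j)$, where $x\in F$ is the triangle on the chosen side, the edge is side $i$ of $x$, and the chosen end is corner $j\neq i$ of $x$.
If $\{i,j,k\}=\{0,1,2\}$, then two of the three involutions of $K$ are
$$(x,i,j)^{s_0}=(x,i,k)\qquad\text{and}\qquad(x,i,j)^{s_2}=(x^{r_i},i,j).$$
They commute.
To find $(x,i,j)^{s_1}$, start in $x$ and turn around corner $j$, crossing sides $k,i,k,\dots$, until the next side to be crossed lies in $K$.
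If this is side $i'$ of the current triangle $x'$, then $(x,i,j)^{s_1}=(x',i',j)$.

The set $F'$ of flags of $M'$ consists of the flags of $K$ at branch vertices.
The involutions $r_1'$ and $r_2'$ are the restrictions of $s_1$ and $s_2$.
The image of $f$ under $r_0'$ is the first member of $F'$ in the sequence $f^{s_0},f^{s_0s_1s_0},f^{s_0s_1s_0s_1s_0},\dots$.

\heading{The new labels.}
Number the triangles of each cell $1,2,\dots$ in the preorder of its tree, visiting children in the order of the colors of their edges.
If side $i$ of $x$ is not in $K$, then $x$ and $x^{r_i}$ lie in the same face of $K$, and so in the same cell.
The \emph{code} of a cell lists the following data for each of its triangles $x$ in turn:
\begin{itemize}
\item the label $\ell(x)$;
\item for each $i$, the symbol $0$ if side $i$ of $x$ is in $K$, and the number of $x^{r_i}$ otherwise;
\item for each $j$, whether corner $j$ of $x$ is a branch vertex.
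\end{itemize}
The label of $(x,i,j)\in F'$ is the quadruple formed by the code of the cell of $x$, the number of $x$, and the indices $i$ and $j$.
We first replace the codes, and then the quadruples, by their ranks.

\begin{lemma}
\label{lem:size}
The map $M'=\contract(M,Z)$ has at most $12(|Z|-\chi)$ flags and can be constructed in time $\calO(n)$.
\end{lemma}

\begin{proof}
Let $M'$ have $v$ vertices and $e$ edges.
All degrees are at least three, so $v\leq2e/3$ and $|Z|-\chi=e-v\geq e/3$.
Hence $\|M'\|=4e\leq12(|Z|-\chi)$.

The forest is found by a breadth-first search from $Z$, and $K$ by keeping a queue of the vertices of degree one.
The computation of $s_1$ passes each corner of a triangle at most twice, and that of $r_0'$ passes each edge of $K$ twice.
The codes have total length $7n$, so the sorting also takes time $\calO(n)$.
\end{proof}

\begin{lemma}
\label{lem:contract}
Let $M_1':=\contract(M_1,Z_1)$ and $M_2':=\contract(M_2,Z_2)$.
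The rule
$$\psi'(x,i,j):=(\psi x,i,j)$$
defines a bijection $\psi\mapsto\psi'$ from $\{\psi\in\Iso(M_1,M_2):\psi Z_1=Z_2\}$ onto $\Iso(M_1',M_2')$.
In particular, if $Z$ is invariant, then $\Aut(M)\cong\Aut(\contract(M,Z))$.
\end{lemma}

\begin{proof}
The construction involves no arbitrary choices.
An isomorphism $\psi$ with $\psi Z_1=Z_2$ therefore carries the forest, the graph $K_1$, the numbering and the codes of $M_1$ to those of $M_2$, and so $\psi'$ is an isomorphism.
By Lemma~\ref{lem:test}, $\psi'$ determines $\psi$.

Conversely, let $\theta\in\Iso(M_1',M_2')$.
It induces a bijection between the faces, and thus between the cells.
Since $\theta$ preserves labels, corresponding cells have equal codes.
Let $\psi$ take each triangle of $M_1$ to the triangle with the same number in the corresponding cell.
Then $\psi$ is a bijection with $\psi Z_1=Z_2$.
By the equality of the codes, it preserves labels, the property that a side lies in $K_1$ or $K_2$, and the property that a corner is a branch vertex.
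Moreover,
\begin{equation}
\label{eq:commute}
\psi(x^{r_i})=(\psi x)^{r_i}
\end{equation}
holds whenever side $i$ of $x$ is not in $K_1$.
Consequently $\widehat\psi(x,i,j):=(\psi x,i,j)$ is a bijection between the flags of $K_1$ and $K_2$ that commutes with $s_0$ and $s_1$ and maps $F_1'$ onto $F_2'$.
It agrees with $\theta$ on $F_1'$, because the label of $(x,i,j)$ records $i$, $j$ and the number of $x$.

It remains to prove~\eqref{eq:commute} for the sides in $K_1$, that is, to show that $\widehat\psi$ commutes with $s_2$.
Let $E$ be the set of flags $f$ of $K_1$ with $\widehat\psi(f^{s_2})=(\widehat\psi f)^{s_2}$.
It contains $F_1'$, since $\theta$ is an isomorphism.
It is clearly closed under $s_2$, and it is closed under $s_0$ because $s_0$ commutes with both $s_2$ and $\widehat\psi$.
We claim that it is also closed under $s_1$.
Let $f\in E$.
If $f\in F_1'$, then $f^{s_1}\in F_1'\subseteq E$.
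Otherwise $f$ and $\widehat\psi f$ lie at vertices of degree two.
On the four flags at such a vertex $s_1$ and $s_2$ commute, so
$$\widehat\psi(f^{s_1s_2})=\widehat\psi(f^{s_2s_1})=(\widehat\psi f)^{s_2s_1}=(\widehat\psi f)^{s_1s_2}=\bigl(\widehat\psi(f^{s_1})\bigr)^{s_2}.$$
This proves the claim.
Since $\langle s_0,s_1,s_2\rangle$ is transitive, $E$ contains all flags of $K_1$.
Hence $\psi$ is an isomorphism and $\psi'=\theta$.
\end{proof}

\heading{Irreducible maps.}
We call $M$ \emph{irreducible} if $n\leq48|\chi|$, or some class has at most two flags, or $M$ is almost uniform.
Otherwise a smallest class $Z$ satisfies $3\leq|Z|\leq n/48$, and Lemma~\ref{lem:size} gives
\begin{equation}
\label{eq:half}
\|\contract(M,Z)\|\leq12|Z|+12|\chi|<n/2.
\end{equation}

\section{Systems of permutations}
\label{sec:systems}

In this section we prove Theorem~\ref{thm:conjugation}.
Let $X=(\Omega,a_1,\dots,a_d,\ell)$ be a system with $n$ points and let $G:=\langle a_1,\dots,a_d\rangle$.
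Automorphisms commute with $G$.
Hence, if $Z$ is invariant, then so is $Z^u$ for every $u\in G$.

\subsection{Restriction to a block}

The first procedure either halves an invariant set or moves the whole problem onto it.
In the latter case the number of permutations may grow, but their total size does not.

\routine{Procedure}{$\blocks(Z)$}
{An invariant set $Z\subseteq\Omega$ of size $m\geq1$.}
{A non-empty invariant set of size at most $m/2$, or a list $\calL$ of $dn/m$ permutations of $Z$.}

We build a sequence $u_1=1,u_2,\dots$ of elements of $G$ such that the \emph{listed sets} $Z^{u_j}$ are pairwise disjoint.
Only the restriction of $u_j$ to $Z$ is stored, and each point $z^{u_j}$ stores the pair $(z,j)$.
For every $u_j$ in the sequence and every $i\leq d$, we compute $Y:=Z^{u_ja_i}$ and distinguish three cases.
\begin{itemize}
\item If $Y$ meets no listed set, we append $u_{j'}:=u_ja_i$ to the sequence and put $b_{j,i}:=1$.
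\item If $Y$ equals a listed set $Z^{u_{j'}}$, we let $b_{j,i}$ be the restriction of $u_ja_iu_{j'}\inv$ to $Z$.
\item Otherwise $Y$ meets a listed set $Z^{u_{j'}}\neq Y$.
Both sets have size $m$, so $Y\cap Z^{u_{j'}}$ and $Y\setminus Z^{u_{j'}}$ are non-empty.
We return the smaller of them.
\end{itemize}
Suppose that the third case never occurs.
If $\ell$ is not constant on some listed set, we split this set into the points with one chosen label occurring on it and the remaining points, and return the smaller part.
Otherwise we return the list $\calL$ of all $b_{j,i}$.

\begin{lemma}
\label{lem:blocks}
The procedure $\blocks$ has the stated output and runs in time $\calO(dn)$.
If it returns a list $\calL$, then $H:=\langle\calL\rangle$ is transitive on $Z$, and restriction to $Z$ is an isomorphism from $\Aut(X)$ onto the centralizer of $H$ in $\Sym(Z)$.
An element of this centralizer can be extended to $\Omega$ in time $\calO(n)$.
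\end{lemma}

\begin{proof}
There are at most $n/m$ listed sets, and each pair $(j,i)$ takes time $\calO(m)$.
A returned set is invariant because the translates of $Z$ and the sets of points with a given label are invariant.

Suppose that a list is returned.
The union of the listed sets is closed under all $a_i$, so it is $\Omega$.
We may thus identify $\Omega$ with $Z\times\{1,\dots,n/m\}$, writing $(z,j)$ for $z^{u_j}$.
The label of $(z,j)$ depends only on $j$, and
$$(z,j)^{a_i}=(z^{b_{j,i}},j'),$$
where $j'$ depends only on $j$ and $i$.
Since $G$ is transitive, so is $H$.
An automorphism preserves $Z$ and commutes with every $u_j$, so it has the form $(z,j)\mapsto(\varphi z,j)$ with $\varphi\in\Sym(Z)$.
By the displayed formula, a mapping of this form is an automorphism if and only if $\varphi$ commutes with all $b_{j,i}$.
\end{proof}

\subsection{Witnesses and short words}

Let $H=\langle\calL\rangle$ be a transitive group on a set $Z$ of size $m$.
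A \emph{witness} is an element of $H$ that fixes some point of $Z$ and moves another.
In the situation of Lemma~\ref{lem:blocks}, every automorphism commutes with a witness $h$.
The points fixed by $h$ and the points moved by $h$ therefore split $Z$ into two non-empty invariant sets.

\routine{Procedure}{$\cube(\calL,x)$}
{A list $\calL$ generating a transitive group $H$ on $Z$, and a point $x\in Z$.}
{A witness; or permutations $w_1,\dots,w_k\in H$ with $k\leq\log m$ and, for each $z\in Z$, a word $t_z$ of length at most $2k$ in the $w_i^{\pm1}$ with $x^{t_z}=z$. The word $t_x$ is empty.}

\begin{lemma}
\label{lem:cube}
The procedure $\cube$ can be implemented in time $\calO(|\calL|m+m\log^2(2m))$.
\end{lemma}

\begin{proof}
Given $w_1,\dots,w_k\in H$, put
$$C:=\{w_1^{e_1}\cdots w_k^{e_k}:e_1,\dots,e_k\in\{0,1\}\},\qquad
P:=\{x^c:c\in C\},\qquad Q:=\{x^t:t\in C\inv C\}.$$
We start with $k=0$ and maintain the equality $|P|=2^k$, which implies $k\leq\log m$.

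The elements of $C\inv C$ are the products of the subsequences of $w_k\inv,\dots,w_1\inv,w_1,\dots,w_k$.
To compute $Q$, start with $Y=\{x\}$ and replace $Y$ by $Y\cup Y^w$ for each term $w$ of this sequence in turn.
Each new point stores the point and the letter from which it arose.
Tracing these pointers back gives, for every $z\in Q$, a word $t_z$ of length at most $2k$ with $x^{t_z}=z$.
In the same way we compute $P$, together with a word for an element of $C$ taking $x$ to each of its points.
All this takes time $\calO((k+1)m)$.

If $Q=Z$, we return the words $t_z$.
Otherwise, by transitivity, there are $z\in Q$ and $b\in\calL$ with $z^b\notin Q$.
We compute the permutation $w:=t_zb$.
Since $x^w\notin Q$, we have
\begin{equation}
\label{eq:outside}
w\notin C\inv C.
\end{equation}
If $P^w\cap P=\emptyset$, we put $w_{k+1}:=w$.
This replaces $P$ by $P\cup P^w$, which has size $2^{k+1}$, and we continue with $k+1$.

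If $P^w\cap P\neq\emptyset$, we obtain $c_1,c_2\in C$ with $x^{c_1w}=x^{c_2}$, and we return
$$h:=wc_2\inv c_1.$$
This permutation fixes the point $x^{c_1}$.
It is not the identity, for otherwise $w=c_1\inv c_2$, contrary to~\eqref{eq:outside}.
Hence it is a witness.

To find $z$ and $b$ quickly, we compute at the outset a spanning tree, directed away from $x$, of the digraph with arcs $z\to z^b$ for $b\in\calL$.
This takes time $\calO(|\calL|m)$.
If $Q\neq Z$, then one of the $m-1$ arcs of the tree leaves $Q$.
Both $w$ and $h$ are products of $\calO(k+1)$ stored permutations and their inverses.
Thus each of the at most $\log m+1$ iterations takes time $\calO(m\log(2m))$.
\end{proof}

Once short words are available, a failed attempt to construct an automorphism also yields a witness.

\begin{lemma}
\label{lem:transport}
Suppose that $\cube(\calL,x)$ has returned the words $t_z$, and let $y\in Z$.
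In time $\calO(|\calL|m+m\log(2m))$ we can find either a witness, or a permutation $\varphi$ of $Z$ that centralizes $H$ and takes $x$ to $y$.
\end{lemma}

\begin{proof}
Put $\varphi z:=y^{t_z}$ for every $z\in Z$, so that $\varphi x=y$.
Check whether $\varphi(z^b)=(\varphi z)^b$ for all $z\in Z$ and $b\in\calL$.
If so, then $\varphi$ is onto by transitivity, and it is the required permutation.
If the check fails for $z$ and $b$, then $h:=t_z\,b\,t_{z^b}\inv$ fixes $x$ and moves $y$.
This witness is a product of at most $4\log m+1$ stored permutations and their inverses.
\end{proof}

\subsection{Automorphisms and isomorphisms}

The algorithm maintains a non-empty invariant set $Z$ and a set $\Sigma\subseteq\Aut(X)$.
Initially $Z=\Omega$ and $\Sigma=\emptyset$.
\begin{itemize}
\item \textbf{Step 1:}
Run $\blocks(Z)$.
If it returns a set, replace $Z$ by this set and repeat Step~1.
Otherwise let $\calL$ be the returned list.

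\item \textbf{Step 2:}
Choose $x\in Z$ and run $\cube(\calL,x)$.
If it returns a witness, go to Step~4.

\item \textbf{Step 3:}
Compute the orbit of $x$ under $\langle\Sigma\rangle$.
If it is $Z$, output $\Sigma$ and $Z$, and stop.
Otherwise apply Lemma~\ref{lem:transport} to a point $y\in Z$ outside this orbit.
If the result is a witness, go to Step~4.
If not, extend $\varphi$ to an automorphism of $X$, add it to $\Sigma$, and repeat Step~3.

\item \textbf{Step 4:}
Split $Z$ into the points fixed and the points moved by the witness.
Replace $Z$ by the smaller part and go to Step~1.
\end{itemize}

\begin{lemma}
\label{lem:automorphisms}
For $n\geq2$, the algorithm stops in time $\calO(dn\log n+n\log^2n)$.
At that moment $\langle\Sigma\rangle=\Aut(X)$, $|\Sigma|\leq\log n$, and $Z$ is an orbit of $\Aut(X)$.
\end{lemma}

\begin{proof}
Call the part of the run from one execution of Step~1 to the next, or to the end, a \emph{round}.
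Every round but the last replaces $Z$ by a non-empty invariant set of at most half the size.
So there are at most $\log n+1$ rounds, and the sizes $m=|Z|$ in these rounds add up to at most $2n$.
Since $|\calL|m=dn$, Lemmas~\ref{lem:blocks} and~\ref{lem:cube} bound the total time of Steps~1, 2 and~4 by $\calO(dn\log n+n\log^2n)$.

An automorphism added to $\Sigma$ is not in $\langle\Sigma\rangle$, so it at least doubles this group.
By Lemma~\ref{lem:test}, we always have $|\Sigma|\leq\log n$.
Each execution of Step~3 enlarges $\Sigma$ or ends a round, so there are at most $2\log n+1$ of them.
Each takes time $\calO(dn+n\log n)$, including the computation of the orbit.

At the end, $Z$ is invariant and is an orbit of $\langle\Sigma\rangle$.
It is therefore an orbit of $\Aut(X)$, and both groups have order $|Z|$ by Lemma~\ref{lem:test}.
\end{proof}

The algorithm makes arbitrary choices, so separate runs on two isomorphic systems need not end in corresponding orbits.
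We avoid this by making all the choices in one system and copying the computation to the other.

\begin{lemma}
\label{lem:isomorphisms}
For two systems $X_1$ and $X_2$ with $n\geq2$ points and $d$ permutations, we can find an isomorphism or decide that there is none in time $\calO(dn\log n+n\log^2n)$.
\end{lemma}

\begin{proof}
Run the algorithm on $X_1$.
Each of the mappings $u_j$, $b_{j,i}$, $w_k$ and $h$ is computed as a product of the $a_i$, of mappings computed earlier in the same round, and of their inverses, restricted to the current set $Z$.
Each new set $Z$ is one of the following: the intersection or difference of $Z^{u_ja_i}$ and $Z^{u_{j'}}$; the points of $Z^{u_j}$ with, or without, a given label; the points of $Z$ fixed, or moved, by $h$.
Record these products and set operations.
The record does not mention any point of $X_1$, so we can attempt to carry it out in $X_2$, starting from the set of all points.

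If there is an isomorphism $\psi\colon X_1\to X_2$, then by induction $\psi$ carries every recorded set and mapping to its counterpart in $X_2$.
We may therefore answer that there is no isomorphism as soon as a set differs in size from its counterpart, or the listed sets of a round are not disjoint, or a recorded equality $Z^{u_ja_i}=Z^{u_{j'}}$ fails.
As long as none of this happens, all operations are well defined in $X_2$ and obey the same time bounds as in $X_1$.

Let $Z_1$ and $Z_2$ be the final sets.
Choose $x\in Z_1$ and $y\in Z_2$, and test the pair $(x,y)$.
If an isomorphism $\psi$ exists, then $\psi\inv y\in Z_1$.
Since $Z_1$ is an orbit, some $\varphi\in\Aut(X_1)$ takes $x$ to $\psi\inv y$, and the test finds $\psi\varphi$.
\end{proof}

Lemmas~\ref{lem:automorphisms} and~\ref{lem:isomorphisms} prove Theorem~\ref{thm:conjugation}.
For intransitive tuples we treat small and large orbits separately, as in~\cite{BMP2}.

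\begin{corollary}
\label{cor:intransitive}
The simultaneous conjugation problem for arbitrary $d$-tuples of permutations of $n\geq2$ points can be solved in time $\calO(dn^{3/2}\log n)$.
\end{corollary}

\begin{proof}
We have to match the orbits of the two tuples so that matched orbits are isomorphic systems.
Put $\sigma:=\sqrt n\log n$.
For an orbit of size $m\leq\sigma$ and each of its points, renumber the orbit by breadth-first search from this point, applying $a_1,\dots,a_d$ in order, and write down the resulting tuple.
The least of these $m$ strings is a complete isomorphism invariant and is found in time $\calO(dm^2)$.
Sorting these invariants matches the small orbits in total time $\calO(dn\sigma)$.
Each tuple has at most $n/\sigma$ larger orbits.
Applying Lemma~\ref{lem:isomorphisms} to all pairs of them of equal size takes time $\calO((n/\sigma)\,dn\log^2n)$, and they can then be matched greedily.
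\end{proof}

\section{Irreducible maps}
\label{sec:irreducible}

Of the three kinds of irreducible maps, only the almost uniform ones need further work.
We distinguish them by the underlying surface.

\subsection{Surfaces of negative Euler characteristic}

\begin{proposition}
\label{prop:negative}
Let $M$ be an almost uniform map with $q$ classes on a surface with $\chi<0$.
Then $\|M\|\leq84q|\chi|\leq3948|\chi|$.
\end{proposition}

\begin{proof}
Put $n:=\|M\|$.
By Lemma~\ref{lem:stable}, the $r_i$ act on the pairs $(Y,\varepsilon)$, where $Y$ is a class and $\varepsilon=\pm1$, by $(Y,\varepsilon)^{r_i}:=(Y^{r_i},-\varepsilon)$.
Let $N$ be an orbit of this action, so that $|N|\leq2q$.
On $N$, the $r_i$ are fixed-point-free involutions with a bipartite flag graph.
They describe a gluing of $|N|$ triangles into an orientable surface, say of genus $\gamma$.
If $V$ is the set of vertices of this gluing, then $|V|-|N|/2=2-2\gamma$.

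The functions $p_j$ and $\kappa$ of $M$ are constant on classes, so we may evaluate them on $N$.
By transitivity, every class occurs equally often in $N$.
The classes have equal size, so~\eqref{eq:euler} shows that the average of $\kappa$ over $N$ is $\chi/n$.

A vertex $v\in V$ corresponds to an orbit $O$ of some $\langle r_i,r_k\rangle$ on $N$.
Let $j$ be the third index.
Then $p_j$ has a constant value $p$ on $O$, and $(r_ir_k)^{p/2}$ fixes $O$ pointwise.
The cycles of $r_ir_k$ on $O$ have length $|O|/2$, so $p=m_v|O|$ for a positive integer $m_v$.
The sum of $1/p_j$ over $O$ is thus $1/m_v$, and we get
$$\frac{|N|\chi}{n}=\sum_{v\in V}\frac1{m_v}-\frac{|N|}2=2-2\gamma-\sum_{v\in V}\Bigl(1-\frac1{m_v}\Bigr).$$
This number is negative, and so at most $-1/42$ by Lemma~\ref{lem:hurwitz}.
Therefore $n\leq42|N||\chi|\leq84q|\chi|$.
\end{proof}

\subsection{Sphere and torus}

On these surfaces almost uniform maps can be arbitrarily large, but they are highly symmetric.

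\begin{proposition}
\label{prop:orbits}
If $M$ is an almost uniform map with $q$ classes on the sphere or the torus, then $\Aut(M)$ has at most $12q$ orbits on the flags.
\end{proposition}

\begin{proof}
Lift the triangles, labels and classes of $M$ to the universal cover of the surface.
Let $\widehat M$ be the resulting map, which is infinite in the case of the torus, and let $W$ be its group of label-preserving automorphisms.

Let $x$ and $y$ be flags of $\widehat M$ in the same class, and let $N$ be the orbit of $(x,y)$ when the $r_i$ act on both coordinates.
By Lemma~\ref{lem:stable}, the two flags of every pair in $N$ lie in the same class.
They have the same label and the same values $p_0,p_1,p_2$, and these are also the values of the pair in the surface glued from $N$.
Hence both projections of this connected surface onto the universal cover are unbranched coverings, and so they are bijections.
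Thus $N$ is the graph of an element of $W$ that takes $x$ to $y$.
It follows that $W$ has at most $q$ orbits, which settles the case of the sphere.

For the torus, make all triangles equilateral with unit sides.
This gives the torus a conformal structure.
By uniformization, its universal cover is $\mathbb C$ and the covering group $\Lambda\leq W$ is a lattice of translations.
The elements of $W$ act as conformal or anticonformal bijections of $\mathbb C$, that is, as similarities.
Since $W$ acts freely on the flags and $\Lambda$ has finitely many orbits, $\Lambda$ has finite index in $W$.
Each element of $W$ therefore has a positive power in $\Lambda$, and so it is an isometry.
Thus $W$ is a plane crystallographic group, and its subgroup $T$ of translations has index at most $12$~\cite[Chapter~4]{CM}.
As $T$ commutes with $\Lambda$, it acts by automorphisms on $M=\widehat M/\Lambda$, with at most $12q$ orbits.
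\end{proof}

\begin{lemma}
\label{lem:few}
Let $M$ be a labeled map with $n$ flags, on which $\Aut(M)$ has at most $k$ orbits.
In time $\calO(k^2n)$ we can find at most $3k$ generators of $\Aut(M)$, and find an isomorphism to a second given map if there is one.
\end{lemma}

\begin{proof}
We grow a set $U$, starting from a single flag.
For each $u\in U$ and each $i$, we test the pairs $(u',u^{r_i})$ with $u'\in U$.
If a test succeeds, we store the automorphism; if none does, we add $u^{r_i}$ to $U$.
The flags of $U$ lie in distinct orbits, so $|U|\leq k$, there are at most $3k^2$ tests, and at most $3k$ automorphisms are stored.

Let $A$ be the group they generate.
The union of the $A$-orbits meeting $U$ is closed under every $r_i$, so it contains all flags.
Hence $A$ has the same orbits as $\Aut(M)$, and $A=\Aut(M)$ by Lemma~\ref{lem:test}.
Finally, $U$ meets every orbit.
To find an isomorphism, it suffices to fix a flag $y$ of the second map and test the pairs $(u,y)$ with $u\in U$.
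\end{proof}

\subsection{Projective plane and Klein bottle}

The \emph{double cover} $\widetilde M$ of a non-orientable map $M$ has the flags $(x,\varepsilon)$, where $x\in F$ and $\varepsilon=\pm1$.
We put $(x,\varepsilon)^{r_i}:=(x^{r_i},-\varepsilon)$ and give $(x,\varepsilon)$ the label of $x$.
The map $\widetilde M$ is connected and orientable, its Euler characteristic is $2\chi$, and it has the automorphism $\iota(x,\varepsilon):=(x,-\varepsilon)$.
By induction, $c_t(x,\varepsilon)=c_t(x)$ for all $t$.
So if $M$ is almost uniform, then so is $\widetilde M$.

\begin{lemma}
\label{lem:nonorientable}
Let $M_1$ and $M_2$ be almost uniform maps with $n$ flags on the projective plane or the Klein bottle.
In time $\calO(n)$ we can find an isomorphism $M_1\to M_2$ if there is one, and $\calO(1)$ generators of $\Aut(M_1)$.
\end{lemma}

\begin{proof}
The isomorphisms $M_1\to M_2$ are exactly the mappings induced by those isomorphisms $\psi\colon\widetilde M_1\to\widetilde M_2$ that satisfy $\psi\iota=\iota\psi$.
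By Lemma~\ref{lem:test}, it is enough to check this equation at one flag $\tilde x=(x,1)$.

The double covers lie on the sphere or the torus.
By Proposition~\ref{prop:orbits} and Lemma~\ref{lem:few}, we find in time $\calO(n)$ a bounded number of generators of $\Aut(\widetilde M_1)$ and an isomorphism $\theta\colon\widetilde M_1\to\widetilde M_2$.
If there is no such $\theta$, then $M_1$ and $M_2$ are not isomorphic.
A breadth-first search with the generators lists the pairs
$$(y,z)=(\varphi\tilde x,\varphi\iota\tilde x),\qquad\varphi\in\Aut(\widetilde M_1).$$
It takes time $\calO(n)$, since a pair is determined by its first entry.
The isomorphism $\theta\varphi$ commutes with $\iota$ if and only if $\theta z=\iota\theta y$, which is checked in constant time.
We thus obtain the images of $x$ under all isomorphisms $M_1\to M_2$, and one test produces an isomorphism if there is any.

With $M_2=M_1$, the same computation gives the orbit $Z$ of $x$ under $\Aut(M_1)$.
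If $|Z|\leq2$, we test the pairs $(x,y)$ with $y\in Z$.
Otherwise $\contract(M_1,Z)$ has at most $12|Z|$ flags, because $\chi\geq0$.
Its automorphism group has order $|Z|$ by Lemma~\ref{lem:contract}, and therefore at most $12$ orbits.
Lemma~\ref{lem:few} gives at most $36$ generators, which we transfer to $M_1$ by Lemmas~\ref{lem:contract} and~\ref{lem:test}.
\end{proof}

We can now treat all irreducible maps.

\begin{theorem}
\label{thm:irreducible}
Let $M$ be an irreducible labeled map with $n$ flags and genus $g$.
In time $\calO(n+g\log^2(g+2))$ we can find $\calO(\log(g+2))$ generators of $\Aut(M)$ as permutations of all flags, and find an isomorphism to a second given map of the same size if there is one.
\end{theorem}

\begin{proof}
We may assume that the second map lies on the same surface and has the same number of flags of each color, since otherwise there is no isomorphism.
If $n\leq3948|\chi|$, then $n=\calO(g+1)$ and we apply Theorem~\ref{thm:conjugation} with $d=3$.
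If some class has at most two flags, we fix a flag $x$ in it and test the pairs $(x,y)$, where $y$ runs through the flags of the same color in either map.
In the remaining case $M$ is almost uniform, and $\chi\geq0$ by Proposition~\ref{prop:negative}.
Then we use Proposition~\ref{prop:orbits} and Lemma~\ref{lem:few} if $M$ is orientable, and Lemma~\ref{lem:nonorientable} if it is not.
\end{proof}

\section{Complexity of the algorithm and summary}
\label{sec:complexity}

\heading{The whole algorithm.}
It remains to combine the reduction with Theorem~\ref{thm:irreducible} and to carry the result back to the input map.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n:=\|M\|$ and $M^{(0)}:=M$.
As long as $M^{(t)}$ is not irreducible, choose a smallest class $Z$ and put $M^{(t+1)}:=\contract(M^{(t)},Z)$.
All these maps lie on the same surface, and $\|M^{(t)}\|\leq n/2^t$ by~\eqref{eq:half}.
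Computing the classes and contracting takes time $\calO(\|M^{(t)}\|)$, so we reach an irreducible map $M^*$ in total time $\calO(n)$.

By Lemma~\ref{lem:contract}, there is a group isomorphism $\varphi\mapsto\varphi^*$ from $\Aut(M)$ onto $\Aut(M^*)$.
Composing the projections $(x,i,j)\mapsto x$ gives, in time $\calO(n)$, a mapping $\pi$ from the flags of $M^*$ to the flags of $M$ with $\pi\varphi^*=\varphi\pi$.
Both groups act regularly on their orbits, so $\pi$ maps each orbit of $\Aut(M^*)$ bijectively onto an orbit of $\Aut(M)$.

We compute generators of $\Aut(M^*)$ by Theorem~\ref{thm:irreducible}, restrict them to one orbit, and transport them along $\pi$.
The last two operations take time linear in $n$ and in the total size of the generators.
Each resulting automorphism of $M$ is known on at least one flag, so Lemma~\ref{lem:test} extends it to all flags in time $\calO(n)$.

Two maps are reduced side by side, using classes of the same color.
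If at some stage they differ in the surface, in size, or in the number of flags of some color, then they are not isomorphic.
Otherwise they become irreducible at the same time.
Every isomorphism maps the chosen classes onto each other, so by Lemma~\ref{lem:contract} the isomorphisms of the input maps correspond bijectively to those of the irreducible maps.
Theorem~\ref{thm:irreducible} finds one if there is any.
The projections then give the image of one flag, and one test gives the whole isomorphism.
\end{proof}

\heading{Size of the output.}
The number of generators in Theorem~\ref{thm:main} has the right order of magnitude.

\begin{proposition}
\label{prop:lower}
For infinitely many $g$, there are arbitrarily large maps $M$ of orientable genus $g$ such that every generating set of $\Aut(M)$ has at least $\frac12\log g$ elements.
Writing such a set as arrays indexed by the flags takes time $\Omega(\|M\|\log g)$.
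\end{proposition}

\begin{proof}
Let $k\geq3$ and $t\geq2$.
Take the $k$-dimensional hypercube graph on $\mathbb Z_2^k$, and attach a pendant edge and a pendant path of length $t$ to each vertex.
Define an orientable map $M$ by using the same cyclic order at every vertex of the hypercube: the edges in directions $1,\dots,k$, then the pendant edge, then the path.
The translations of $\mathbb Z_2^k$ are automorphisms of $M$.

At each vertex of the hypercube, exactly one flag lies on the pendant edge and in the angle between this edge and the path.
These $2^k$ flags are recognized from the vertex degrees, so they form an invariant set.
By Lemma~\ref{lem:test}, $\Aut(M)\cong\mathbb Z_2^k$, and this group needs $k$ generators.

The attached trees do not affect the genus $g$, which is therefore independent of $t$.
The embedded hypercube has $k2^{k-1}$ edges and $f$ faces, each of length at least four, so $1\leq f\leq k2^{k-2}$.
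Euler's formula $2g=2-2^k+k2^{k-1}-f$ shows that $g\leq4^k$ and that $g$ tends to infinity with $k$.
Increasing $t$ makes $M$ arbitrarily large.
\end{proof}

\heading{Remaining questions.}
When the generators are written out in full, the factor $f(g)$ in a time bound $f(g)\|M\|$ can be $\calO(\log^2g)$ and cannot be $o(\log g)$.
We do not know whether the term $g\log^2g$ in Theorem~\ref{thm:main} can be lowered to $g\log g$, which would close this gap.
Our isomorphism test does not produce a canonical form.
Whether a canonical form of a map of unrestricted genus can be computed in nearly linear time is also left open.

\end{document}
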